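\documentclass[prd,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Note on Inhomogeneous Brane Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rapid expansion of the positive tension brane in the Randall-Sundrum model survives arbitrarily large inhomogeneities on the branes and in the bulk. We use the full five dimensional equations and the dominant energy condition, with no symmetry, no slow roll, and no restriction on the radion or the bulk Weyl tensor. Let $H_0$ be the rate which the brane Friedmann equation assigns to a potential $V_0$. In an initially expanding patch of radius $R>2\pi/(3H_0)$, the local Hubble rate reaches $[H_0^2-(2\pi/3R)^2]^{1/2}$ on every later slice, for as long as the patch keeps that radius and its potential stays above $V_0$. On a toroidal or hyperbolic brane the bound is $H_0$ itself, and global recollapse is impossible. The bound $H_0$ is optimal. On the negative tension brane the same conclusions hold once $V_0$ exceeds twice the magnitude of the tension.
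\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions offer a geometric origin for the gap between the Planck and electroweak scales \cite{add}. In the model of Randall and Sundrum \cite{rs}, a slab of five dimensional anti-de Sitter space (AdS),
\begin{equation}
ds^2=e^{-2ky}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2\,,
\end{equation}
is bounded by two branes with tensions $\pm\sigma$. Here $\sigma=6M_5^3k$ and $M_5$ is the bulk Planck mass. The width of the slab is a scalar field, the radion, which is massless unless it is stabilized \cite{gw,dfgk}.

Mazumdar and Wang \cite{mw} studied inflation in this model before stabilization. They found a slow-roll solution on the positive tension brane, and none on the negative tension brane. Their solution is homogeneous and isotropic. It treats the radion perturbatively, which limits the number of e-foldings it can describe. The perturbative restriction can be removed for isotropic branes, whose Friedmann equation and radion dynamics are known exactly \cite{bdel,bdl}. Inhomogeneous branes can be treated at low energies by a gradient expansion \cite{ks}.

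It is much less clear whether the expansion survives large departures from symmetry. In general relativity, Wald \cite{wald} settled the homogeneous case. Barrow and Tipler \cite{bt} and Kleban and Senatore \cite{kleban} showed that an inhomogeneous universe of flat or open topology cannot recollapse, and the latter showed that it always contains a region expanding at least at the de Sitter rate. These arguments start from the Hamiltonian constraint. On a brane the constraint contains a component of the bulk Weyl tensor \cite{sms}, whose sign is not fixed locally. Santos, Vernizzi and Ferreira \cite{svf} recovered Wald's theorem by assuming this sign, and found that with the other sign even a homogeneous expanding brane may collapse. Other studies prescribe the Weyl term or use special bulk solutions \cite{aniso}. We know of no earlier result of the Kleban-Senatore type for a brane.

In this note we prove such a result, with no assumption on the Weyl tensor. Let $\theta/3$ be the local Hubble rate on the positive tension brane. Take an initially expanding patch $U$ of radius at least $R$, in which the inflaton potential stays above $V_0>0$, and put
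\begin{equation}
\label{H0}
H_0^2=\frac{kV_0}{3M_5^3}\left(1+\frac{V_0}{2\sigma}\right).
\end{equation}
If $R>2\pi/(3H_0)$, we show that on every later slice
\begin{equation}
\label{main}
\sup_U\frac{\theta}{3}\ \ge\ H_R\equiv\sqrt{H_0^2-\Big(\frac{2\pi}{3R}\Big)^2}\,.
\end{equation}
The radius, defined below, involves lengths only and no bound on curvature. For $V_0\ll\sigma$, $H_0$ is the rate of the solution in \cite{mw}. Thus that rate is a lower bound obeyed by arbitrarily inhomogeneous solutions, for any length of time. The result also covers stabilized models of the type in \cite{dfgk}.

In Section II we integrate out the fifth dimension and obtain an exact inequality which replaces the Hamiltonian constraint. In Section III we derive Eq.~(\ref{main}) from it and apply the result to each brane. Section IV contains a discussion.

\section{Effective constraint}

We work on one half of the orbifold, so that the branes form the boundary of spacetime. Let $n$ be the outward unit normal and ${\cal K}_{\mu\nu}$ its tangential derivative. The action is
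\begin{align}
I={}&\int d^5x\sqrt{-g}\,\big[M_5^3({\cal R}_5+12k^2)+2{\cal L}_B\big]\nonumber\\
&+\sum_\pm\int d^4x\sqrt{-g_\pm}\,\big[2M_5^3{\cal K}\mp\sigma+{\cal L}_\pm\big]\,,
\end{align}
where ${\cal L}_B$ and ${\cal L}_\pm$ describe bulk and brane matter. It gives
\begin{align}
G_{AB}&=6k^2g_{AB}+T_{AB}/M_5^3\,,\label{einstein}\\
{\cal K}_{\mu\nu}-{\cal K}g_{\mu\nu}&={\cal S}_{\mu\nu}/(2M_5^3)\,,\label{israel}
\end{align}
with ${\cal S}_{\mu\nu}=\mp\sigma g_{\mu\nu}+T^\pm_{\mu\nu}$. All fields are smooth up to the boundary, and all matter obeys the dominant energy condition.

By a \emph{slice} we mean a compact connected spacelike hypersurface $\Sigma$ with a spin structure, whose boundary $S$ lies on the branes. The usual case is $\Sigma=N\times[0,1]$ with $N$ a closed orientable three-manifold, and this is always spin. Let $u$ be the future unit normal of $S$ within the brane, $\theta$ the expansion of $S$ along $u$, and $e_a$, $a=1,2,3$, an orthonormal frame of $S$. Define
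\begin{equation}
b\equiv\frac{{\cal S}(u,u)-|{\cal S}(u,e_a)|}{6M_5^3}=\pm k+\frac{\rho-|J|}{6M_5^3}\,,
\end{equation}
where $\rho$ and $J$ are the energy and momentum densities of the brane matter. The energy condition gives
\begin{equation}
\label{bdry}
b+k\ge0\quad\text{on all of }S\,.
\end{equation}
We consider an open set $U\subset S$ on which, for some constants $\beta_\pm>0$,
\begin{equation}
\label{beta}
b\pm k\ge\beta_\pm\,,\qquad H_0^2\equiv\beta_+\beta_-\,.
\end{equation}
An inflaton $\chi$ has $\rho-|J|=\frac12(|\dot\chi|-|\nabla\chi|)^2+V(\chi)$, and further matter cannot lower $\rho-|J|$. So if $V\ge V_0$ in a region of the positive tension brane, we may take $\beta_-=V_0/(6M_5^3)$ and $\beta_+=2k+\beta_-$. This reproduces Eq.~(\ref{H0}).

Let $D$ be the intrinsic Dirac operator of $S$, and let $\|\cdot\|$ denote the $L^2$ norm. We now show that \emph{every two-component spinor $\varphi$ with compact support in $U$ satisfies}
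\begin{equation}
\label{gap}
\big\|(D\pm\tfrac i2\theta)\varphi\big\|\ \ge\ \tfrac32H_0\,\|\varphi\|\,.
\end{equation}
The method is Witten's \cite{witten}, in its AdS form \cite{ghw}. Its use with prescribed chiral boundary values follows the Riemannian work of Hijazi, Montiel, Rold\'an and Raulot \cite{hmr}. For energy conditions on a boundary see \cite{alm}, and for related estimates on fill-ins see \cite{fill}.

We may assume that $\Sigma$ meets the branes orthogonally. Indeed, in Gaussian coordinates $(t,y,x^a)$ based on $S$, the slice is a graph $t=F(y,x)$ with $F=0$ and $|\partial_yF|<1$ at $y=0$. Multiply $F$ by a function $\zeta(y)\in[0,1]$ which vanishes near $y=0$, equals one outside a thin collar, and has $|y\zeta'|$ small. The new slice is spacelike and has the same boundary, and Eq.~(\ref{gap}) refers only to that boundary.

Let $K_{ij}$ be the extrinsic curvature of $\Sigma$, so that $\theta=K_{aa}$. Equation (\ref{israel}) fixes $K_{an}=-{\cal K}(u,e_a)$ and the trace $h$ of $h_{ab}={\cal K}(e_a,e_b)$. It gives
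\begin{equation}
\label{h}
h-|K_{an}|=3b\,.
\end{equation}

Take Hermitian Dirac matrices $\gamma_i$, $i=1,\dots,4$, with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Put $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$, $\Gamma=\gamma_1\gamma_2\gamma_3\gamma_4$ and $\alpha_i=i\gamma_i\Gamma$. On four-component spinors define
\begin{equation}
\hat\nabla_i=\nabla_i+A_i\,,\qquad A_i=\tfrac12K_{ij}\alpha_j-\tfrac12k\gamma_i\,,
\end{equation}
and ${\cal D}=\gamma_i\hat\nabla_i$. For later use we allow $k$ to depend on position. The $A_i$ are Hermitian, and the Clifford relations give
\begin{align}
\{A_i,\gamma_{ij}\}&=0\,,\nonumber\\
\gamma_{ij}\nabla_i\nabla_j&=-\tfrac14{\cal R}_\Sigma\,,\nonumber\\
\gamma_{ij}(\nabla_iA_j)&=-\tfrac12P_i\alpha_i-\tfrac32\gamma_i\nabla_ik\,,\\
\gamma_{ij}A_iA_j&=-\tfrac14(K_{ii}K_{jj}-K_{ij}K_{ij})-3k^2\,,\nonumber
\end{align}
where $P_i=\nabla_jK_{ij}-\nabla_iK_{jj}$. The second line is the Lichnerowicz formula. Combining these,
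\begin{equation}
\label{witten}
\nabla_i\langle\psi,\gamma_{ij}\hat\nabla_j\psi\rangle
=|{\cal D}\psi|^2-|\hat\nabla\psi|^2-\tfrac12\langle\psi,{\cal M}\psi\rangle\,,
\end{equation}
with
\begin{equation}
{\cal M}=E+6k^2+P_i\alpha_i+3\gamma_i\nabla_ik
\end{equation}
and $E=\frac12({\cal R}_\Sigma+K_{ii}K_{jj}-K_{ij}K_{ij})$. By the Gauss-Codazzi equations, $E$ and $P_i$ are the energy and momentum components of $G_{AB}$. For constant $k$, Eq.~(\ref{einstein}) and the energy condition give $E+6k^2\ge|P|$, and hence ${\cal M}\ge0$. The Weyl tensor does not appear.

On $S$ we have $\nabla_a=\nabla^S_a+\frac12h_{ab}\gamma_b\gamma_n$, where $\nabla^S$ is the intrinsic connection. Therefore
\begin{align}
\gamma_{nj}\hat\nabla_j&=Q+\tfrac12(h-K_{an}\alpha_a)-\tfrac32k\gamma_n\,,\\
Q&\equiv\gamma_n\gamma_a\nabla^S_a+\tfrac12\theta\alpha_n\,.
\end{align}
The operator $Q$ is self-adjoint and anticommutes with $\gamma_n$. Write $\psi=\varphi+\xi$ on $S$, with $\gamma_n\varphi=\varphi$ and $\gamma_n\xi=-\xi$. The bundle $\gamma_n=1$ is the spinor bundle of $S$, with Clifford multiplication $c(e_a)=\Gamma\gamma_a$, and on it
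\begin{equation}
\label{Q}
Q\varphi=-\Gamma\,(D+\tfrac i2\theta)\varphi\,.
\end{equation}
If ${\cal D}\psi=0$, then integrating Eq.~(\ref{witten}) and using Eq.~(\ref{h}) gives
\begin{align}
\label{ineq}
\int_S\Big[&2\,{\rm Re}\langle\xi,Q\varphi\rangle+\tfrac32(b-k)|\varphi|^2+\tfrac32(b+k)|\xi|^2\Big]\nonumber\\
&\le-\int_\Sigma|\hat\nabla\psi|^2\,.
\end{align}

Next we solve ${\cal D}\psi=0$ with $\varphi$ prescribed. The matrix $\gamma_n$ anticommutes with $\Gamma\gamma_n$ and commutes with $\Gamma\gamma_a$. Hence $\varphi=0$ is an elliptic self-adjoint boundary condition for $\Gamma\gamma_i\nabla_i$ \cite{bb}. The operator $\Gamma{\cal D}$ differs from this by terms without derivatives, so it has index zero.

Its kernel is trivial. For $\varphi=0$, Eqs.~(\ref{bdry}), (\ref{beta}) and (\ref{ineq}) force $\hat\nabla\psi=0$, and $\xi=0$ on $U$. A parallel spinor which vanishes at one point vanishes everywhere. Thus ${\cal D}$ is surjective on spinors with $\varphi=0$. Any smooth $\varphi$ can then be extended into $\Sigma$ and corrected to a smooth solution of ${\cal D}\psi=0$.

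Now take $\varphi$ supported in $U$. Outside $U$ the integrand on the left of Eq.~(\ref{ineq}) is non-negative, by Eq.~(\ref{bdry}). This is the only way in which the second brane enters. Inside $U$, completing the square in $\xi$ bounds the integrand below by
\begin{equation}
\tfrac32\beta_-|\varphi|^2-\frac{2}{3\beta_+}|Q\varphi|^2\,.
\end{equation}
With Eq.~(\ref{Q}), this proves Eq.~(\ref{gap}) for the upper sign. The hypotheses are unchanged under time reversal, which gives the lower sign.

The same proof applies when the radion is stabilized by a bulk scalar $\Phi$. Suppose that the full bulk potential, including the cosmological term, satisfies
\begin{equation}
\label{super}
V_B(\Phi)\ge\tfrac92M_5^6\,k'(\Phi)^2-6M_5^3\,k(\Phi)^2
\end{equation}
for some function $k(\Phi)$, as in \cite{boucher}. Then $M_5^3E=\frac12\dot\Phi^2+\frac12|\nabla\Phi|^2+V_B$ and $M_5^3P_i=\dot\Phi\nabla_i\Phi$. Since $\alpha_i$ and $\gamma_i$ anticommute along the same direction, the last two terms of ${\cal M}$ together have norm
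\begin{equation}
|\nabla\Phi|\Big(\frac{\dot\Phi^2}{M_5^6}+9k'^2\Big)^{1/2}
\le\frac{\dot\Phi^2+|\nabla\Phi|^2}{2M_5^3}+\frac92M_5^3k'^2 .
\end{equation}
So again ${\cal M}\ge0$, and Eq.~(\ref{gap}) holds under Eqs.~(\ref{bdry}) and (\ref{beta}) with $k=k(\Phi)$. The models of \cite{dfgk} saturate Eq.~(\ref{super}). They satisfy Eq.~(\ref{bdry}) when $k>0$ and the brane potentials are at least $\pm6M_5^3k(\Phi)$. In Eq.~(\ref{H0}) one then uses a positive lower bound for $k(\Phi)$ on $U$, both in the prefactor and in $\sigma$.

\section{Inflationary Expansion}

We call $U$ a \emph{patch of radius $R$} if there is a smooth proper map $f$, of non-zero degree, from $U$ to the open Euclidean ball of radius $R$, which does not increase lengths. For example, a coordinate ball $|x|<R$ is such a patch whenever $g_{ab}\ge\delta_{ab}$ on it, however rough the metric is.

Consider a smooth family of slices $\Sigma_t$, $t\ge0$, identified with one another in any smooth way. The patch therefore need not be comoving. Our main result is the following.

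\emph{Suppose that one map $f$ makes $U$ a patch of radius $R>2\pi/(3H_0)$ on every slice, and that Eq.~(\ref{beta}) holds on $U$ throughout. If $\inf_U\theta>-3H_R$ at $t=0$, then $\sup_U\theta\ge3H_R$ for every $t\ge0$.}

In particular, this applies to any patch which is nowhere contracting at the start. Equation (\ref{gap}) is even in $\theta$, so by itself it cannot tell expansion from contraction. We will show that a spectral flow separates the two cases, and that the gap prevents passage from one to the other. The auxiliary operator is of Callias type \cite{callias}. Such operators are used in scalar curvature comparison \cite{cz} and in the spectral localizer of \cite{loring}.

Suppose that the conclusion fails on some slice, which we label $t=1$. Then there is a number $s$, with $0<s<3H_R/2$, such that on $U$
\begin{equation}
\label{contra}
\theta_0>-2s\,,\qquad\theta_1<2s\,.
\end{equation}
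Put $\Delta=3H_0/2$ and $q=\pi/R$. Since $s^2<\Delta^2-q^2$, we can fix $\delta>0$ with
\begin{equation}
\label{delta}
\frac{\Delta^2}{1+\delta}-(1+\delta)q^2>s^2\,.
\end{equation}

The function $w(r)=1/r-q\cot qr$ is non-negative and increasing for $0<r<R$, and
\begin{equation}
\label{riccati}
w'+2w/r=q^2+w^2\,.
\end{equation}
Its integral diverges at $r=R$. So there is a smooth cutoff $\eta(r)\in[0,1]$ which equals one where $w\le2\Delta/\delta$, vanishes beyond some $r_1<R$, and has $|\eta'|\le\delta w/2$. We regard $w$ and $\eta$ as functions on $U$ by setting $r=|f|$. Then
\begin{equation}
\label{cut}
|\nabla\eta|\le\tfrac12\delta w\,,\qquad\Delta(1-\eta)\le\tfrac12\delta w\,.
\end{equation}

Choose a regular value $r_2\in(r_1,R)$ of $|f|$, and let $\Omega$ be the compact region $|f|\le r_2$. In $r_1<|f|\le r_2$ we replace the metric at time $t$ by a convex combination with the metric at $t=0$, so that it is independent of $t$ near $\partial\Omega$. The map $f$ still does not increase lengths. Let $D_t$ be the Dirac operator of this metric. The standard isometric identification of spinors \cite{bg} places all the $D_t$ on one Hilbert space.

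Let $\Psi$ be a spinor on $\Omega$ with values in $\mathbb C^2\otimes\mathbb C^2$. Let $\tau_j$ be Pauli matrices on the first factor, and $X,Y,Z$ Pauli matrices on the second. With $\hat f=f/|f|$, the matrix $W=(1+\delta)\,w\;\tau\cdot\hat f$ is smooth on $\Omega$. For any smooth real function $m$ define
\begin{equation}
B(t,m)=XD_t+YW+Zm\,.
\end{equation}
If $v$ is the outward normal of $\partial\Omega$, we impose
\begin{equation}
\label{bc}
\Pi\Psi=-\Psi\,,\qquad\Pi=i\,c(v)\,(\tau\cdot\hat f)\,Z\,.
\end{equation}
The Hermitian involution $\Pi$ anticommutes with $Xc(v)$ and commutes with tangential $Xc(e)$. Hence the operators $B(t,m)$ are self-adjoint with discrete spectrum \cite{bb}. They form a continuous family with a common domain. We need three properties of this family.

(i) \emph{$B(t,m)$ is invertible if $m>0$ everywhere or $m<0$ everywhere.} The matrix $Z$ preserves Eq.~(\ref{bc}) and anticommutes with $B(t,0)$. Therefore ${\rm Re}\int\langle B\Psi,Z\Psi\rangle=\int m|\Psi|^2$, and there is no kernel.

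(ii) \emph{$B(t,\frac12\theta_t+s')$ is invertible for every constant $|s'|\le s$.} Write $B(t,\frac12\theta_t)=T+YW$, with $T=XD_t+\frac12Z\theta_t$. In a basis which diagonalizes $Y$, the operator $T$ is off-diagonal. Its entries are $D_t\pm\frac i2\theta_t$, up to phases. The metric is unmodified on the support of $\eta$, so Eq.~(\ref{gap}) applies to $\eta\Psi$. With Eq.~(\ref{cut}) we get
\begin{align}
\Delta\|\Psi\|&\le\|T(\eta\Psi)\|+\Delta\|(1-\eta)\Psi\|\nonumber\\
&\le\|T\Psi\|+\delta\|w\Psi\|\,.
\end{align}
The Cauchy-Schwarz inequality then gives
\begin{equation}
\label{step1}
\|T\Psi\|^2+\delta\|w\Psi\|^2\ge\frac{\Delta^2}{1+\delta}\|\Psi\|^2 .
\end{equation}

We now expand $\|(T+YW)\Psi\|^2$. The cross term with $Z\theta$ vanishes, because $Z$ anticommutes with $YW$. Integrating the other cross term by parts, we find
\begin{align}
\label{square}
\|(T+YW)\Psi\|^2={}&\|T\Psi\|^2+(1+\delta)^2\|w\Psi\|^2\nonumber\\
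&+\int_\Omega\langle\Psi,iZc(e_a)(\nabla_aW)\Psi\rangle\nonumber\\
&-(1+\delta)\int_{\partial\Omega}w\,\langle\Psi,\Pi\Psi\rangle\,.
\end{align}
The last line is non-negative by Eq.~(\ref{bc}).

For the second line write $W=W_j\tau_j$. By a singular value decomposition, the norm of $c(e_a)\tau_j\nabla_aW_j$ is at most the sum of the singular values of $\nabla_aW_j$. The Euclidean vector field $w(|x|)\,x/|x|$ has singular values $w'$, $w/r$ and $w/r$, and composing with $f$ cannot increase their sum. By Eq.~(\ref{riccati}), the norm is thus at most $(1+\delta)(q^2+w^2)$. Equations (\ref{square}), (\ref{step1}) and (\ref{delta}) now give, for $\Psi\neq0$,
\begin{align}
\|(T+YW)\Psi\|^2&\ge\|T\Psi\|^2+\delta\|w\Psi\|^2-(1+\delta)q^2\|\Psi\|^2\nonumber\\
&>s^2\|\Psi\|^2 .
\end{align}
Adding $s'Z$, which has norm at most $s$, cannot produce a kernel. This proves (ii).

(iii) \emph{As a constant $m$ runs from $-1$ to $1$, the spectral flow of $B(0,m)$ is $\pm\deg f$.} We have $B(0,m)^2=B(0,0)^2+m^2$, so eigenvalues cross zero only on the kernel of $B(0,0)$. There $B(0,m)=mZ$. The flow is therefore the index of the part of $B(0,0)$ which maps $Z=1$ to $Z=-1$. This part is $D_0+iW$, with boundary condition $\Pi_0=-1$, where $\Pi_0=ic(v)\,\tau\cdot\hat f$. The term $iW$ does not affect the index.

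We use the index theorem of Freed in the following form \cite{freed,bb}. Take a formally self-adjoint Dirac operator on a compact manifold with boundary, and an adapted boundary Dirac operator $A$ anticommuting with $c(v)$. Let $\Pi_0$ be a Hermitian involution which commutes with $c(v)$ and anticommutes with $A$. Then the index with boundary condition $\Pi_0=-1$ is, up to sign, half the index of $A$ as a map from $\Pi_0=1$ to $\Pi_0=-1$.

In our case $A$ is the Dirac operator of $\partial\Omega$, twisted by the eigenbundles $L_\pm$ of $\tau\cdot\hat f$. The bundle $\Pi_0=1$ consists of spinors of one chirality with values in $L_+$ and of the other chirality with values in $L_-$. By the Atiyah-Singer theorem the index of $A$ is $\pm\int[c_1(L_+)-c_1(L_-)]$. The bundles $L_\pm$ are pulled back by $\hat f$ from the Hopf bundle and its dual, and $\deg\hat f=\deg f$. So this index is $\pm2\deg f$, which proves (iii).

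To finish, follow the path in $(t,m)$
\begin{align}
(0,1)&\to(0,\tfrac12\theta_0+s)\to(1,\tfrac12\theta_1-s)\nonumber\\
&\to(1,-1)\to(0,-1)\,.
\end{align}
On the second leg take $m=\frac12\theta_t+(1-2t)s$, and on the others interpolate linearly. By Eq.~(\ref{contra}), $m$ is positive on the first leg and negative on the last two. Properties (i) and (ii) show that $B$ is invertible along the whole path, so the spectral flow along it is zero.

Close the path with the segment in (iii). The resulting loop has spectral flow $\pm\deg f\ne0$. But the space of pairs $(t,m)$ is convex, so the loop is contractible and its spectral flow must vanish. This contradiction proves the main result.

\subsection{On the positive tension brane}

With $\beta_\pm$ chosen as below Eq.~(\ref{beta}), the main result is Eq.~(\ref{main}). It needs $V\ge V_0$ only inside the patch. Elsewhere the inflaton may be at the bottom of a non-negative potential, and parts of the branes or the bulk may be collapsing.

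For many topologies the assumption on the size of the patch can be dropped. Let $\Sigma_t=N\times[0,1]$, and let $V\ge V_0$ on the whole positive tension brane. Suppose that $N$ is enlargeable in the sense of Gromov and Lawson \cite{gl}. This means that it has finite covers with maps of non-zero degree to the unit three-sphere, of arbitrarily small Lipschitz constant. Flat and hyperbolic manifolds are enlargeable, and so are their connected sums with any closed orientable three-manifold.

A cover of $N$ extends to a cover of $\Sigma_t$, which satisfies the same local hypotheses. Take the preimage of an open hemisphere, project the hemisphere onto the unit ball, and rescale. This gives patches of arbitrarily large radius. On a bounded interval of $t$ the metrics are uniformly equivalent, so one patch serves for the whole interval. Letting $R\to\infty$ we obtain:

\emph{If $\min\theta>-3H_0$ on the positive tension brane at $t=0$, then on every later slice}
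\begin{equation}
\label{global}
\max\theta\ge3H_0\,.
\end{equation}

There is no condition here on the initial size of the universe or on the brane separation. The brane can never be contracting everywhere, in any slicing that starts from such data. Every globally hyperbolic spacetime with timelike boundary is foliated by spacelike Cauchy slices \cite{afs}, so the statement extends over the whole of such a development.

If the slicing has uniform expansion on the brane, Eq.~(\ref{global}) holds at every point. Along each worldline normal to the slices, $\theta$ is the logarithmic rate of change of the volume element. After a proper time $t_{\rm p}$, the number of e-foldings on each of these worldlines therefore satisfies
\begin{equation}
\label{efolds}
N_e\equiv\frac13\int\theta\,dt_{\rm p}\ \ge\ H_0\,t_{\rm p}\,.
\end{equation}
In particular, this holds for a homogeneous brane with an arbitrarily inhomogeneous bulk.

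The bound (\ref{global}) is attained by a familiar solution. Take $ds^2=(kz)^{-2}(-dt^2+d\vec x^{\,2}+dz^2)$, with $\vec x$ periodic. Place an empty negative tension brane at constant $z$, and the positive tension brane at $z=-tH_0/\sqrt{k^2+H_0^2}$, for $t<0$. The latter is de Sitter space with potential $V_0$, and $\theta=3H_0$ on its slices of constant $t$.

The energy condition on the other brane cannot be weakened. Flat isotropic branes in an empty bulk obey \cite{bdel}
\begin{equation}
H_\pm^2=b_\pm^2-k^2+C/a_\pm^4\,,
\end{equation}
with a common constant $C$. If the negative tension brane carries any negative vacuum energy, then $b_-<-k$ and a small $C<0$ is allowed. In that case $0<H_+<H_0$, and Eq.~(\ref{global}) fails.

\subsection{On the negative tension brane}

The proof did not use the sign of the tension of the brane containing $U$. On the negative tension brane, $V\ge V_0$ gives $b\ge-k+kV_0/\sigma$. So Eq.~(\ref{beta}) holds when $V_0>2\sigma$, with
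\begin{equation}
H_0^2=\frac{k^2V_0(V_0-2\sigma)}{\sigma^2}\,.
\end{equation}
Equations (\ref{main}), (\ref{global}) and (\ref{efolds}) then hold on this brane too, without any symmetry.

The value $2\sigma$ is the true threshold in an empty bulk. This follows at once from the trace of the projected equations of \cite{sms}, in which the Weyl term drops out. The Gauss equation reads ${\cal R}_4={\cal K}^2-{\cal K}_{\mu\nu}{\cal K}^{\mu\nu}-12k^2$. If the only matter on this brane is the inflaton, put $\Xi=-\partial_\mu\chi\,\partial^\mu\chi$. Then Eq.~(\ref{israel}) gives
\begin{equation}
{\cal R}_4=-\frac{6k^2}{\sigma^2}\Big[2V(2\sigma-V)-(\sigma-V)\,\Xi+\Xi^2\Big].
\end{equation}
Suppose that $0<V<2\sigma$ and $0\le\Xi\le4V$. The bracket is at least $2V^2$ for $V\le\sigma$, and at least $2V(2\sigma-V)$ for $V\ge\sigma$. So ${\cal R}_4<0$, whereas a region of slow-roll inflation has ${\cal R}_4\simeq12H^2$. This is the obstruction found perturbatively in \cite{mw}. It holds point by point, at any separation of the branes.

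\section{Discussion}

We have shown that inhomogeneity cannot halt the expansion of a sufficiently large patch of the positive tension brane while its inflaton potential stays above $V_0$. For toroidal and hyperbolic branes, every slice contains a point expanding at least at the rate $H_0$, and this rate is optimal. Neither Kaluza-Klein excitations nor the motion of the second brane can change this.

The argument differs from the four dimensional one \cite{bt,kleban} in two respects. First, the Hamiltonian constraint is replaced by Eq.~(\ref{gap}), which follows from positivity of energy in the bulk. Second, no slice of constant mean curvature has to be constructed. This matters because signals can take shortcuts through the bulk \cite{ishihara}, so a slice constructed within the brane need not bound a spacelike slice of the bulk. Spectral flow avoids the construction, and it also makes the result local.

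The result has limits. Like that of \cite{kleban}, it is not a no-hair theorem. It does not prove convergence to de Sitter space, and in a general slicing the rapidly expanding points may move from one slice to the next. It applies to smooth solutions for as long as they exist, and it assumes that the potential remains above $V_0$. We also do not know the best critical radius. The neck of a closed de Sitter brane around a ball of AdS has $\theta=0$ and contains a patch of radius $1/H_0$. Among the slices allowed here, the critical radius thus lies between $1/H_0$ and $2\pi/(3H_0)$.

\begin{thebibliography}{99}
\bibitem{add} N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B {\bf 429}, 263 (1998).
\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 3370 (1999).
\bibitem{gw} W. D. Goldberger and M. B. Wise, Phys. Rev. Lett. {\bf 83}, 4922 (1999).
\bibitem{dfgk} O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, Phys. Rev. D {\bf 62}, 046008 (2000).
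\bibitem{mw} A. Mazumdar and J. Wang, {\it A Note on Brane Inflation}, FERMILAB-Pub-00/076-T (2000).
\bibitem{bdel} P. Bin\'etruy, C. Deffayet, U. Ellwanger and D. Langlois, Phys. Lett. B {\bf 477}, 285 (2000).
\bibitem{bdl} P. Bin\'etruy, C. Deffayet and D. Langlois, hep-th/0101234.
\bibitem{ks} S. Kanno and J. Soda, Phys. Rev. D {\bf 66}, 083506 (2002).
\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{bt} J. D. Barrow and F. J. Tipler, Mon. Not. R. Astron. Soc. {\bf 216}, 395 (1985).
\bibitem{kleban} M. Kleban and L. Senatore, arXiv:1602.03520.
\bibitem{sms} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D {\bf 62}, 024012 (2000).
\bibitem{svf} M. G. Santos, F. Vernizzi and P. G. Ferreira, hep-ph/0103112.
\bibitem{aniso} R. Maartens, V. Sahni and T. D. Saini, gr-qc/0011105; A. Campos, R. Maartens, D. Matravers and C. F. Sopuerta, hep-th/0308158; A. Fabbri, D. Langlois, D. A. Steer and R. Zegers, hep-th/0407262; J. E. Lidsey and D. Seery, hep-th/0509176.
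\bibitem{witten} E. Witten, Commun. Math. Phys. {\bf 80}, 381 (1981).
\bibitem{ghw} G. W. Gibbons, C. M. Hull and N. P. Warner, Nucl. Phys. B {\bf 218}, 173 (1983).
\bibitem{hmr} O. Hijazi, S. Montiel and A. Rold\'an, Ann. Global Anal. Geom. {\bf 23}, 247 (2003); O. Hijazi, S. Montiel and S. Raulot, arXiv:1502.04091.
\bibitem{alm} S. Almaraz, L. L. de Lima and L. Mari, arXiv:1907.02023.
\bibitem{fill} S. Raulot, arXiv:2204.02146 and arXiv:2609.08720; C. B\"ar, arXiv:2407.21704; S. Brendle, R. Tsiamis and Y. Wang, arXiv:2510.17780; T.-K. A. Chow, arXiv:2611.19617.
\bibitem{bb} C. B\"ar and W. Ballmann, {\it Guide to elliptic boundary value problems for Dirac-type operators}, arXiv:1307.3021.
\bibitem{boucher} W. Boucher, Nucl. Phys. B {\bf 242}, 282 (1984); P. K. Townsend, Phys. Lett. B {\bf 148}, 55 (1984).
\bibitem{callias} C. Callias, Commun. Math. Phys. {\bf 62}, 213 (1978).
\bibitem{cz} S. Cecchini and R. Zeidler, arXiv:2103.06833; J. Wang, Z. Xie and G. Yu, arXiv:2105.12054.
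\bibitem{loring} T. A. Loring and H. Schulz-Baldes, New York J. Math. {\bf 23}, 1111 (2017).
\bibitem{bg} J.-P. Bourguignon and P. Gauduchon, Commun. Math. Phys. {\bf 144}, 581 (1992).
\bibitem{freed} D. S. Freed, Commun. Anal. Geom. {\bf 6}, 317 (1998); C. B\"ar, S. Brendle, B. Hanke and Y. Wang, arXiv:2306.04015.
\bibitem{gl} M. Gromov and H. B. Lawson, Ann. Math. {\bf 111}, 209 (1980).
\bibitem{afs} L. Ak\'e Hau, J. L. Flores and M. S\'anchez, arXiv:1808.04412.
\bibitem{ishihara} H. Ishihara, Phys. Rev. Lett. {\bf 86}, 381 (2001).
\end{thebibliography}

\end{document}
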